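# Sea quarks in a magnetically driven catalysis: pole collision, strong-field limit and equilibrium condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the sea and full contributions to the magnetic response of massless D7-branes in a backreacted magnetic black brane. These were known only numerically, and only up to moderate fields. We show that the sea contribution to the induced expectation value diverges at a finite field, where quasinormal modes collide on the imaginary axis, and that it vanishes identically at strong field. The full contribution instead grows as $b^{1-1/\sqrt6}$. We then turn to the equilibrium condensate, which is free of this singularity. We prove that its sea contribution shows inverse catalysis at weak field, changes sign exactly once, and afterwards increases without bound.

## 1 Introduction and main results

Non-central heavy-ion collisions produce magnetic fields of hadronic strength, which has made the magnetic response of the chiral condensate an important part of the QCD phase diagram. On the lattice this response is split into a valence part, due to the field in the measured operator, and a sea part, due to the field in the fermion determinant [1, 2]. The first enhances the condensate, while the second can suppress it. Gürsoy, Iatrakis, Järvinen and Nijs [3] proposed the holographic counterpart of this split: explicit dependence on the field is the valence effect, and dependence through the geometry is the sea effect.

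Kosoi and Patiño [4] implemented such a separation for D7-branes in the magnetic brane of D'Hoker and Kraus [5], uplifted as in [6]. Their induced expectation value is $\mathcal I=2\,\mathrm{Re}\,\mathcal R$, where $\mathcal R$ is the residue of the scalar response at the quasinormal frequency nearest to the origin. They found numerically that the valence contribution increases with the field $b$, while the sea and full contributions rise, fall and rise again. Their sea calculation ends when the frequency approaches the imaginary axis and numerical control is lost.

In the present work we determine what happens beyond that range. We write $\varepsilon=T^2/b$, and $A\asymp B$ when $A/B$ lies between positive constants. Of each pair $(\omega,-\omega^*)$ we take the member with $\mathrm{Re}\,\omega>0$.

**(I) Sea contribution.** There is a finite field $b_c>0$ at which modes collide on the imaginary axis, with $2\pi T<|\omega|<4\pi T$. As $b\to b_c^-$, the sum of $\mathcal I$ over the colliding pairs tends to $+\infty$. For large enough $b/T^2$, all modes in any fixed bounded region of $\omega/T$ are simple and purely imaginary. They are
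$$
\frac{i\omega}{2\pi T}=2j+1+O(\varepsilon^{0.42}),\qquad
\frac{i\omega}{2\pi T}=2j+1+\frac{4}{\log (b/T^2)}+O\!\left(\frac1{\log^{2}\varepsilon}\right),\tag{1.1}
$$
with $j=0,1,\dots$, and $\mathcal I_{\rm sea}$ is exactly zero.

**(II) Valence and full contributions.** Neither has a mode on that segment of the imaginary axis, for any $b$. As $b/T^2\to\infty$, the lowest full mode obeys
$$
\mathrm{Im}\,\omega\to-2\pi T\big(1+\sqrt{2/3}\,\big),\qquad
\mathrm{Re}\,\omega\asymp T\varepsilon^{1/\sqrt6},\qquad
\mathcal I_{\rm full}\asymp T^3\,(b/T^2)^{1-1/\sqrt6}.\tag{1.2}
$$

**(III) Equilibrium condensate.** Let $\mathcal C$ be the static sea response to a small uniform quark mass, and $s$ the entropy density. At fixed $T$, the ratio $\mathcal C/\sqrt{s}$ is strictly increasing for all $b$. At weak field,
$$
\mathcal C=-\Gamma(3/4)^4\,T^2-c_2\frac{b^2}{(\pi T)^2}+O(b^4),\qquad c_2>0 .\tag{1.3}
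$$
The function $\mathcal C(b)$ has exactly one zero, beyond which it increases strictly to $+\infty$.

Several of our tools are borrowed. The BTZ$\times\mathbb R^2$ region at strong field was found in [5], and the BTZ spectrum is known [7]. Matching across the magnetic flow was developed in [8], and logarithmic matching at a Breitenlohner–Freedman (BF) bound appears in [9]. Our horizon expansion at Matsubara frequencies is the one used for pole skipping [10]. Pole collisions in BTZ with Robin conditions, and the growth of residues near a collision, are discussed in [11, 12]. Earlier computations of metric and gauge-field modes of magnetic branes include [13, 14], and the D7-brane condensate was computed numerically in a different backreacted background in [15]. To our knowledge, results (I)–(III) are new, except for the value of $\mathcal C$ at $b=0$ [16].

## 2 Gravitational model and previous results

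The non-compact part of the background is
$$
ds^2=-U dt^2+\frac{dr^2}{U}+V(dx_1^2+dx_2^2)+W dx_3^2 ,
$$
with $U,V,W=r^2+O(r^{-2}\log r)$ at large $r$. At zero spatial momentum, perturbations of the massless embedding obey [4, 6]
$$
\frac{1}{V\sqrt W}\,\partial_r\big(UV\sqrt W\,\partial_r\chi\big)+\Big(3+\frac{\omega^2}{U}-\Lambda\Big)\chi=0,\qquad \Lambda=\frac{2\mathcal E}{V}.\tag{2.1}
$$
In the lowest Landau level, $2\mathcal E=2b/\sqrt3$. The *full* problem is (2.1) as written. The *sea* problem sets $\Lambda=0$ and keeps the backreacted metric. The *valence* problem keeps $\mathcal E$ and uses the $b=0$ metric.

Let $\rho$ be the proper distance from the horizon, and let a prime denote $d/d\rho$. With $\kappa=2\pi T$, write
$$
U=\kappa^2e^{2a},\qquad V=V_he^{2v},\qquad W=W_he^{2w},
$$
so that $e^a\simeq\rho$ and $v=w=0$ at the horizon. Define
$$
J=e^{a+2v+w},\quad \theta=\frac{J'}{J},\quad G=a'+2v',\quad g=w'+2v',\quad y=1-\frac{b^2}{3V^2}.
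$$
The Einstein equations of [5] become
$$
(Ja')'=(Jw')'=(6-2y)J,\qquad (Jv')'=4yJ,\qquad Gg=3+3y+3v'^2 .\tag{2.2}
$$
They imply
$$
G-g=1/J,\qquad J''=(12+4y)J,\qquad (JG)'=(Jg)'=6(1+y)J.\tag{2.3}
$$

The solutions are labelled by $\delta=y(0)\in(0,1]$, and $y=1-(1-\delta)e^{-4v}$ increases from $\delta$ to $1$. The value $\delta=1$ is the black D3-brane. In the limit $\delta\to0$ at fixed $\rho$ we obtain BTZ$\times\mathbb R^2$:
$$
e^{a}=\frac{\sinh x}{\sqrt3},\qquad e^w=\cosh x,\qquad v=0,\qquad x\equiv\sqrt3\,\rho .\tag{2.4}
$$

We need two properties of this family, both proved in appendix A. First, every member satisfies
$$
0<v'<y,\qquad v'^2\le H\le 3v'^2,\qquad H\equiv G^2-e^{-2a}-3-3y .\tag{2.5}
$$
Second, $b/T^2$ and $s/T^3$ increase strictly as $\delta$ decreases, while $J'$ at fixed $J$ decreases strictly. Appendix B shows that $b/T^2\to\infty$ as $\delta\to0$, so the family covers each field strength once.

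## 3 Finding the quasinormal frequencies

Set $\omega=-i\kappa\mu$, so that purely damped modes have real $\mu$. Equation (2.1) reads
$$
L\chi\equiv\chi''+\theta\chi'+(3-\Lambda-\mu^2e^{-2a})\chi=0 .\tag{3.1}
$$
The substitution $\chi=e^{-w-2v}h$ turns it into
$$
(ph')'=pqh,\qquad p=e^{a-w-2v},\qquad q=Q+\Lambda+\mu^2e^{-2a},\tag{3.2}
$$
where, by (2.2) and (2.5),
$$
Q=3+6y-g^2=3(y-v'^2)+g/J>3y(1-y).\tag{3.3}
$$
Thus $q>0$ for real $\mu$.

The normalizable solution is $\chi_N=e^{-w-2v}N$, with
$$
N(\rho)=1+\int_\rho^\infty\!d\rho'\,\Big[\int_\rho^{\rho'}\frac{d\rho''}{p}\Big]\,(pqN)(\rho').\tag{3.4}
$$
The integral converges because $q=O(r^{-2})$. The function $N$ is entire in $\mu$, and it is positive and decreasing when $\mu$ is real.

The ingoing solution is $\chi_{\rm in}=\rho^{-\mu}(1+O(\rho^2))$. Its Frobenius series has at most simple poles at $\mu=1,2,\dots$. We define
$$
S=J(\chi_N\chi_{\rm in}'-\chi_N'\chi_{\rm in}),\qquad \tilde S=\frac{S}{\Gamma(1-\mu)} .
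$$
Then $\tilde S$ is entire in $\mu$, real on the real axis and continuous in $\delta$. Its zeros are the quasinormal frequencies.

Let $\chi^{(-1)}$ and $\chi^{(-3)}$ be the coefficients of $r^{-1}$ and $r^{-3}$ in $\chi_{\rm in}$. Evaluating $S$ at the boundary gives $\chi^{(-1)}=\kappa S/2$. At a zero of $S$ we have $\chi^{(-3)}=V_h\sqrt{W_h}\,C$, where $C(\mu)=\chi_{\rm in}/\chi_N$ is evaluated at any fixed radius. The quantity computed in [4] is therefore
$$
\mathcal R=\frac{\chi^{(-3)}}{\partial_\omega\chi^{(-1)}}=-2iV_h\sqrt{W_h}\;\mathrm{Res}_\mu\frac{C}{S},\qquad \mathcal I=2\,\mathrm{Re}\,\mathcal R .\tag{3.5}
$$
In particular, $\mathcal I=0$ for any simple, purely damped mode.

## 4 Role of the sea and valence quarks in overdamping

The three problems differ in the behavior of
$$
M=\frac{3-\Lambda}{1+y}.
$$

- In the valence problem $y=1$ and $\Lambda$ decreases outwards, so $M$ is nondecreasing and $M\le3/2$. This includes the case $b=0$.
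- In the full problem $\Lambda=2\sqrt{1-y}$, so $M=1+(1-\sqrt{1-y})^2/(1+y)$. Again $M$ is nondecreasing and $M\le 3/2$.
- In the sea problem with $b>0$, $M=3/(1+y)$ decreases.

We now show that the first two cases have no mode with $1<\mu<2$. Take the trial function
$$
\varphi=e^{-\mu(a+2v)-\gamma(w+2v)},\qquad 6(\mu-1)\gamma=3-M(0)-3(\mu-1)^2 .\tag{4.1}
$$
From (2.3),
$$
L\varphi/\varphi=(\mu G+\gamma g)^2-6(\mu+\gamma)(1+y)+3-\Lambda-\mu^2e^{-2a}.
$$
Using the constraint in (2.2) and the definition of $H$, we obtain $L\varphi=F\varphi$ with
$$
F=(1+y)\big(M-M(0)\big)+\mu^2H+6\mu\gamma\,v'^2+\gamma^2g^2 .\tag{4.2}
$$
Since $M(0)\le3/2$,
$$
6(\mu-1)\Big(\gamma+\frac\mu8\Big)\ge\frac34(2-\mu)(3\mu-1)>0 .
$$
Hence $\gamma>-\mu/8$, and (2.5) gives $F\ge\mu^2v'^2/4>0$.

Now integrate $[J(\chi_N\varphi'-\chi_N'\varphi)]'=J\chi_N\varphi F$. The boundary term at infinity is $O(r^{1-3(\mu+\gamma)})$ and vanishes. At the horizon $F=O(\rho^2)$, so $\varphi$ and $\chi_{\rm in}$ share their first two Frobenius coefficients. The horizon term is then $S+O(\rho^{4-2\mu})$. It follows that
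$$
S=-\int_0^\infty J\chi_N\varphi F\,d\rho<0,\qquad 1<\mu<2 .\tag{4.3}
$$
This proves the first statement in (II). Since $\Gamma(1-\mu)<0$ on this interval, $\tilde S>0$ there.

For the sea problem with $b>0$ this argument fails, but we can still control the endpoints $\mu=1,2$. Let $\zeta=e^{2(a-w)}\simeq\rho^2$, $D=\zeta\partial_\zeta=\frac12J\partial_\rho$, $X=J^2$ and $Z=e^{4v+2w}$. The equations become
$$
4D^2\chi=(\mu^2Z-3X)\chi,\qquad D^2v=yX,\qquad D^2w=\tfrac12(3-y)X .
$$
Using $X=\zeta e^{4v+4w}$, the last two give
$$
X=\zeta+(6+2\delta)\zeta^2+\dots,\qquad Z=1+3(1+\delta)\zeta+(9+18\delta+3\delta^2)\zeta^2+\dots
$$
For $\chi_{\rm in}=\zeta^{-\mu/2}(1+d_1\zeta+d_2\zeta^2+\dots)$ we then find
$$
4(1-\mu)d_1\big|_{\mu\to1}=3\delta,\qquad 8(2-\mu)d_2\big|_{\mu\to2}=-24\big(\delta-\tfrac14\big)^2-\tfrac34 .
$$
So at $\mu=1$ and $\mu=2$, the function $\chi_{\rm in}/\Gamma(1-\mu)$ is a strictly positive multiple of the solution that starts as $\rho^{+\mu}$. For that solution $ph'$ is positive and increasing, by (3.2), so its source is positive. Therefore
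$$
\tilde S_{\rm sea}(1)>0,\qquad \tilde S_{\rm sea}(2)>0\qquad\text{for every } b.\tag{4.4}
$$
Sea modes can thus reach the segment $1<\mu<2$ only from the complex plane.

## 5 The quasinormal spectrum at strong field

In the geometry (2.4), the perturbation is an AdS$_3$ scalar of dimension $1+\nu$, with
$$
\nu_{\rm sea}=0,\qquad \nu_{\rm full}=\sqrt{2/3}.
$$
The sea problem therefore sits exactly at the BF bound, and the Landau energy lifts the full problem above it.

Let $\alpha=(1+\nu-\mu)/2$ and $\eta=0.42$. Appendix B proves that, uniformly for $\mu$ in compact sets,
$$
\tilde S_{\rm sea}=\mathcal N\,3^{\mu/2}\left[\frac{\mathcal L-\psi(\alpha)}{\Gamma(\alpha)^2}+O(\varepsilon^\eta)\right],\qquad \mathcal L=\tfrac12\log\frac b{T^2}+O(1),\tag{5.1}
$$
$$
\tilde S_{\rm full}=\mathcal N\,3^{\mu/2}\left[\frac{1}{\Gamma(\alpha)^2}+O(\varepsilon^\eta)\right],\qquad \mathcal N\asymp\varepsilon^{-\nu/2}.\tag{5.2}
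$$
Here $\psi$ is the digamma function. The numbers $\mathcal L$ and $\mathcal N>0$ do not depend on $\mu$.

**Sea modes.** After division by $\mathcal L$, the bracket in (5.1) tends to $\Gamma(\alpha)^{-2}$. By Hurwitz's theorem, the only zeros in a compact set are two near each $\alpha=-j$. There the leading term is
$$
(j!)^2(\alpha+j)\big[1+\mathcal L(\alpha+j)+O(\alpha+j)\big]\big[1+O(\alpha+j)\big].
$$
Its zeros are $\alpha=-j$ and $\alpha=-j-1/\mathcal L+O(\mathcal L^{-2})$, and its derivative at each has modulus of order one.

By Rouché's theorem, a disc of radius $O(\varepsilon^\eta)$ around each of these points contains exactly one zero of $\tilde S$. The discs are invariant under complex conjugation, so the zeros are real. This proves (1.1).

**Full modes.** Equation (5.2) places the two lowest modes near $\mu=1+\nu$. To resolve them, we use (4.3) at the point $\mu_\delta$ where $\gamma=0$:
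$$
\mu_\delta=1+\sqrt{1-M(0)/3}=1+\nu+O(\delta^2).
$$
Appendix B.3 estimates the integral there, with the result
$$
\tilde S_{\rm full}(\mu_\delta)/\mathcal N\asymp\varepsilon^{\nu}.\tag{5.3}
$$
Expand the bracket in (5.2) in $\Delta\mu=\mu-\mu_\delta$ as
$$
\Phi_0+\Phi_1\Delta\mu+\Phi_2\Delta\mu^2+O(\Delta\mu^3).
$$
The coefficients are real, and $\Phi_0\asymp\varepsilon^\nu$. Cauchy's estimates give $\Phi_1=O(\varepsilon^\eta)$ and $\Phi_2\to1/4$. Since $2\eta=0.84>\nu$, the two zeros are
$$
\Delta\mu=\pm2i\sqrt{\Phi_0}\,(1+o(1)).\tag{5.4}
$$
With $\nu/2=1/\sqrt6$, this gives the frequency in (1.2).

## 6 The induced scalar expectation value

**Sea contribution.** At strong field the modes in (1.1) are simple and purely damped, so (3.5) gives $\mathcal I_{\rm sea}=0$.

At $\delta=1$, equations (4.3) and (4.4) show that $\tilde S>0$ on $[1,2]$. For small $\delta$, the second $j=0$ mode in (1.1) lies inside that interval. By continuity there is a largest $\delta_c\in(0,1)$ for which $\tilde S$ has a zero $\mu_c\in[1,2]$. We call the corresponding field $b_c$.

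By (4.4), $\mu_c$ is an interior point. For $\delta>\delta_c$ we have $\tilde S>0$ on the whole interval, so the zero at $\delta_c$ has even order. It is thus the limit, as $b\to b_c^-$, of one or more pairs of non-real zeros.

At the collision, $\chi_{\rm in}$ is a multiple of the positive function $\chi_N$ and is positive near the horizon. Hence $C(\mu_c)>0$. Choose a small disc centered at $\mu_c$ on which $C$ is analytic and has positive real part, and whose closure contains no other zero of $S$ at $\delta_c$. Let $I$ be its real diameter.

The modes with $\mathrm{Re}\,\omega>0$ lie in the upper half of the disc. The integral of $C/S$ over the upper arc stays bounded as $b\to b_c^-$. The residue theorem and (3.5) then give
$$
\sum\mathcal R=-\frac{V_h\sqrt{W_h}}{\pi}\int_I\frac CS\,d\mu+O(1).\tag{6.1}
$$
For $b<b_c$ the integrand is negative. At $b_c$ it has a non-integrable pole of even order. Fatou's lemma therefore gives $\sum\mathcal I\to+\infty$, which completes (I). If the zero is double, there is a single pair, and (3.5) gives $\mathcal I\asymp T^4/\mathrm{Re}\,\omega$.

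**Full contribution.** We apply (3.5) to the zero (5.4) with $\mathrm{Im}\,\Delta\mu>0$, dividing both $C$ and $S$ by $\Gamma(1-\mu)$. From (5.2) and (5.4), $\partial_\mu\tilde S$ has modulus $\asymp\mathcal N\varepsilon^{\nu/2}\asymp1$ and phase tending to $\pi/2$.

We evaluate $C$ at $x=1$. The numerator $\chi_{\rm in}/\Gamma(1-\mu)$ tends to its BTZ value, which by (B.5) is a positive multiple of $1/\Gamma(-\nu)<0$. By appendix B.2, the denominator has modulus $\asymp\varepsilon^{-\nu/2}$ and phase tending to zero.

Finally, $V_h\sqrt{W_h}\asymp bT$ by (B.2). So $\mathcal R$ is asymptotically real and positive, and
$$
\mathcal I_{\rm full}\asymp bT\,\varepsilon^{\nu/2}.
$$
This completes (II).

## 7 Equilibrium condensate and inverse magnetic catalysis

The singularity at $b_c$ belongs to individual residues. The equilibrium condensate at small quark mass is instead determined by
$$
\mathcal C=\frac{\chi^{(-3)}}{\chi^{(-1)}}\bigg|_{\omega=0,\ \Lambda=0}.
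$$
No logarithm appears at order $r^{-3}$, so $\mathcal C$ is unambiguous. Since $q>0$, the regular solution is positive and has positive source, so $\mathcal C$ is finite for every $b$. As in [4], catalysis means an increase of the signed coefficient $\chi^{(-3)}$.

### 7.1 Arbitrary field

Introduce $\tau=\int_\rho^\infty d\rho/J$, which vanishes at the boundary and diverges at the horizon. The static equation is
$$
\partial_\tau^2\chi+3X\chi=0 .
$$
Near the boundary, $\tau\simeq\Omega/4r^4$, where $\Omega=\kappa V_h\sqrt{W_h}\propto Ts$. Normalizing the regular solution as $\chi=\tau^{1/4}(1+\hat c\,\tau^{1/2}+\dots)$, we have
$$
\mathcal C=\tfrac12\sqrt\Omega\;\hat c .\tag{7.1}
$$

We can also write $\tau=\int_J^\infty dJ/(JJ')$. By section 2, a stronger field has smaller $J'$ at fixed $J$, and therefore larger $X$ at fixed $\tau$. For two fields $b_1<b_2$, the equation gives
$$
\chi_1\partial_\tau\chi_2-\chi_2\partial_\tau\chi_1=3\int_\tau^\infty(X_2-X_1)\chi_1\chi_2\,d\tau>0 .
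$$
Hence $\chi_2>\chi_1$ everywhere. Letting $\tau\to0$,
$$
\hat c_2-\hat c_1=6\int_0^\infty(X_2-X_1)\chi_1\chi_2\,d\tau>0 .\tag{7.2}
$$
This proves that $\mathcal C/\sqrt s$ is strictly increasing.

At $b=0$ we have $X_0=1/(16\sinh^2\tau)$. With $z^2=1-e^{-2\tau}$, the regular solution is
$$
\chi_0=(z^2/2)^{1/4}f(z),\qquad f=f_0\,{}_2F_1\big(\tfrac14,\tfrac14;1;1-z^2\big),\qquad f_0=\frac{\Gamma(3/4)^2}{\sqrt\pi}\approx0.8472 .
$$
Since $f=1-f_0^2z/\pi+\dots$ and $\Omega=2(\pi T)^4$, we get $\mathcal C(0)=-\Gamma(3/4)^4T^2<0$.

As $\delta\to0$, $J'$ decreases to $\sqrt{1+12J^2}$, so $X$ increases to $1/(12\sinh^2\tau)$. Using (7.2), $\chi\ge\chi_0$ and monotone convergence,
$$
\lim_{b\to\infty}(\hat c-\hat c_0)\ge6\Big(\frac1{12}-\frac1{16}\Big)\int_0^\infty\frac{\chi_0^2}{\sinh^2\tau}\,d\tau=+\infty ,
$$
because $\chi_0^2\simeq\tau^{1/2}$ at small $\tau$.

Thus $\mathcal C$ has exactly one zero. Beyond it, both factors in (7.1) are positive and increasing, and $\mathcal C\to+\infty$.

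### 7.2 Weak field

Let $\beta^2=3(1-\delta)=b^2/V_h^2$ and $Y=3(1-y)X=\beta^2e^{2(a+w)}$. Equations (2.2) give
$$
\partial_\tau^2\log X=32X-\tfrac83Y,\qquad \partial_\tau^2\log Y=16X+\tfrac83Y,\qquad \partial_\tau^2(a-v)=2Y .
$$
The perturbation in $\beta^2$ is regular. To first order, $\beta=b/(\pi T)^2$, $Y=\beta^2e^{-\tau}/(8\sinh\tau)$ and $X=X_0(1+\beta^2u)$, where
$$
\partial_\tau^2u-\frac{2u}{\sinh^2\tau}=-\frac{e^{-\tau}}{3\sinh\tau},\qquad u(0)=0,\qquad \partial_\tau u(\infty)=0 .
$$

The difference $d=z^2/12-u$ obeys the same equation and boundary conditions, with right-hand side $-e^{-2\tau}/3$. The maximum principle gives $u<z^2/12$. Green's identity with the homogeneous solution $\tau\coth\tau-1$ gives
$$
d(\infty)=\frac13\int_0^\infty(\tau\coth\tau-1)e^{-2\tau}d\tau=\frac{\pi^2}{36}-\frac14,
\qquad\text{so}\qquad u(\infty)=\frac13-\frac{\pi^2}{36}.
$$

Next we compute $\Omega$. Let $\zeta_\infty$ be the boundary value of $\zeta$, so that $\zeta=\zeta_\infty e^{-2\tau}$. Since $X\simeq\zeta$ at the horizon, $\zeta_\infty=\frac14(1+\beta^2u(\infty))$. The boundary normalization fixes $W_h=\kappa^2\zeta_\infty$ and $V_h=\kappa^2e^{2(a-v)}|_{\tau=0}$. Integrating the equation for $a-v$,
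$$
\Omega=\kappa^4\zeta_\infty^{3/2}\exp\Big(4\int_0^\infty\tau Y\,d\tau\Big)=2(\pi T)^4\Big(1+\frac{\beta^2}{2}+O(\beta^4)\Big),
$$
where we used $4\int\tau Y\,d\tau=\pi^2\beta^2/24$ at this order.

Combining this with (7.1) and (7.2) gives (1.3), with
$$
c_2=\frac{f_0^2}{4\pi}-\frac34\int_0^1 u\,f^2\,\frac{dz}{z^2}.\tag{7.3}
$$
The Taylor coefficients of $f$ in $1-z^2$ are positive and sum to one. Hence $f\le1-(1-f_0)z^2\le1-0.15z^2$, and
$$
c_2>0.0571-\frac1{16}\int_0^1(1-0.15z^2)^2dz=0.0571-\frac{0.9045}{16}>0 .
$$
This completes (III).

## 8 Discussion and future work

The sea and full contributions look alike over the range explored in [4], but they end differently. Removing the Landau energy puts the sea problem at the AdS$_3$ BF bound and makes its low modes purely damped. Its induced expectation value diverges at a collision and vanishes at strong field. The full mode keeps a nonzero real part, and its residue grows with an irrational power of $b$.

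The qualitative conclusion of [4], that backreaction can suppress the condensate as well as enhance it, holds for the equilibrium response. Equation (7.1) also locates the origin of the suppression. The factor $\hat c$ always moves towards catalysis. Inverse catalysis occurs only while $\hat c$ is negative and the growth of the entropy outweighs its increase.

Some questions remain open. We have not computed $b_c$, nor proved that the pair colliding there is the continuation of the lowest pair at $b=0$. The final rise of $\mathcal I_{\rm sea}$ reported in [4], which accompanies $\mathrm{Re}\,\omega\to0$, is what (6.1) predicts if it is. We have also not proved the monotonicity of the valence residue seen in that work. Finally, our results concern equation (2.1) on the background of [5], and do not address the stability of that background against other supergravity fields.

## A Properties of the background

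Let $E=J\theta=J'$ and $P=J(\theta-v')$. Both equal $1$ at the horizon, and $P'=12J$. With $X=J^2$ as the independent variable,
$$
\frac{dE^2}{dX}=12+4y,\qquad \frac{dP}{dX}=\frac6E,\qquad 2X\frac{dv}{dX}=1-\frac PE .\tag{A.1}
$$

**Ordering.** Take $\delta_1>\delta_2$ and compare the two solutions at equal $X$. As long as $y_1>y_2$, equations (A.1) give in turn $E_1>E_2$, $P_1<P_2$ and $v_1>v_2$. Since $y=1-(1-\delta)e^{-4v}$, there can be no first point with $y_1=y_2$. These inequalities therefore hold for all $X>0$.

Now
$$
a-w=\log J+\int_0^J\Big(\frac1E-1\Big)\frac{dJ}{J},\qquad 2(a-v)=(a-w)+\log J-4v .
$$
Both expressions increase at fixed $J$ as $\delta$ decreases. The monotonicity stated in section 2 follows from
$$
\frac b{\kappa^2}=\sqrt{3(1-\delta)}\,\lim_{\rho\to\infty} e^{2(a-v)},\qquad \frac s{T^3}\propto\lim_{\rho\to\infty} e^{2(a-v)+(a-w)} .
$$

**Inequalities (2.5).** Equations (2.2) give $v'>0$ and $[J(\theta-4v')]'=12(1-y)J\ge0$. Hence $\theta>4v'$, or equivalently $3E<4P$. At a first point with $v'=y$ we would have $(y-v')'=y(\theta-4v')>0$, which is impossible. So $v'<y$.

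The constraint gives $H=3v'^2-e^{-2a}(1-K)$, where $K=Ge^{2a}/J$. We have
$$
K(0)=1,\qquad K'=-\frac{6v'^2e^{2a}}{J},\qquad (v'^2e^{2a})'=2v'e^{2a}(4y-gv').
$$
Thus $K\le1$, which gives $H\le3v'^2$. The bound $H\ge v'^2$ is equivalent to $1-K\le2v'^2e^{2a}$. Comparing derivatives, it suffices to show that
$$
v'\Big(g+\frac3{2J}\Big)\le4y .\tag{A.2}
$$
Because $y$ is nondecreasing, $Jv'=\int4yJ\le y(P-1)/3$. Also, $Jg+\frac32=\frac12(3E-2P+2)\le P+1$. Finally, $P\le E$ gives $dP^2/dX\le12$, so $P^2-1\le12X$. Together these prove (A.2).

## B Quasinormal-mode analysis at strong field

All constants in this appendix are independent of $\delta$, which is taken small. A dot denotes $d/dx$, and the subscript $B$ refers to the geometry (2.4).

### B.1 The background

From $(\theta-\theta_B)'+(\theta+\theta_B)(\theta-\theta_B)=4y$ and the monotonicity of $y$, we get $\theta-\theta_B=O(y\min(1,\rho))$. The logarithmic derivative $\varpi=y'/y$ lies in $[0,4]$ by (2.5), and obeys
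$$
\varpi'+\varpi^2+\theta\varpi=16(1-y)-\frac{y\varpi^2}{1-y}.
$$
At $y=0$ the regular solution $\varpi_B$ is the logarithmic derivative of the Legendre function $P_{\sigma/2}(\cosh2x)\asymp e^{\sigma x}$, where
$$
\sigma=\sqrt{19/3}-1\approx1.517 .
$$
The difference $\varpi-\varpi_B$ obeys a damped linear equation with source $O(y)$, so it is $O(y)$ while $y\le1/2$.

Fix a small constant $y_*$, and define $x_*=\sqrt3\rho_*$ by $y(\rho_*)=y_*$. Then $\varpi$ is bounded below for $1\le x\le x_*$, and $\int_0^\rho y=O(y)$ for $x\le x_*$. It follows that
$$
y\asymp\delta e^{\sigma x}\asymp e^{-\sigma(x_*-x)}\quad(x\le x_*),\qquad v'\asymp y\quad(1\le x\le x_*).\tag{B.1}
$$
For $x\le x_*$, the functions $a,v,w$ and their first derivatives differ from (2.4) by $O(y)$.

For $\rho\ge\rho_*$, the equation $v''=4y-\theta v'$ keeps $v'$ bounded below. Hence $1-y$ decays exponentially in $\rho-\rho_*$. The damped equations (2.2) then drive $a',v',w'$ to $1$ exponentially and uniformly. Consequently
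$$
\varepsilon\asymp e^{-2x_*},\qquad V_h\asymp b,\qquad W_h\asymp T^2 .\tag{B.2}
$$

### B.2 Matching

Let $R=y+e^{-2x}$. On $1\le x\le x_*$ we have $p\asymp1$, $\dot p/p=O(R)$ and $q/3=\nu^2+O(R)$. Moreover, $\int_1^{x_*}R\,dx$ is bounded.

**Normalizable solution.** Let $N_0$ be $N$ at $\mu=0$, and let $k=-\dot N_0/N_0>0$. Beyond $\rho_*$, the kernel in (3.4) is bounded and $q$ decays exponentially. By (3.3), $q$ is bounded below on $[\rho_*,\rho_*+1]$. Hence $N_0\asymp1$ and $k\asymp1$ at $x_*$. For smaller $x$ we integrate inwards the equation
$$
\dot k=k^2-k\,\dot p/p-q/3 .
$$

In the sea problem, $\ell=1/k$ satisfies $\dot\ell=-1+\ell\,\dot p/p+\ell^2q/3$. Since $q>0$, Gronwall's inequality gives $\ell=O(1+x_*-x)$. Inserting this bound and using (B.1),
$$
\ell=x_*-x+O(1+x_*^2e^{-2x}).\tag{B.3}
$$

In the full problem, $k$ is bounded and $\partial_x(k-\nu)=(k+\nu)(k-\nu)+O(R)$. Since $k+\nu\ge\nu$, the integral of $|k-\nu|$ is bounded. Deviations from $\nu$ therefore decay inwards at rate $2\nu$, up to a bounded factor. As $2\nu>\sigma$,
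$$
k=\nu+O(R),\qquad N_0\asymp e^{\nu(x_*-x)}.\tag{B.4}
$$

For general $\mu$, write $N=N_0n$. Then
$$
(pN_0^2n')'=pN_0^2\mu^2e^{-2a}n,\qquad n(\infty)=1 .
$$
For $x\ge1$, the function $pN_0^2$ is decreasing up to a bounded factor, so the Volterra kernel grows at most linearly. Thus $n-1$ and $\dot n$ are $O(e^{-2x})$ on $1\le x\le x_*$. The function $n$ is entire in $\mu$, and $n\ge1$ for real $\mu$.

**Ingoing solution.** In the geometry (2.4), the function $h$ corresponding to $\chi_{\rm in}/\Gamma(1-\mu)$ is
$$
h_B=3^{\mu/2}\,\frac{\tanh^{-\mu}x}{\cosh^{\nu}x}\;\frac{{}_2F_1(\alpha,\alpha;1-\mu;\tanh^2x)}{\Gamma(1-\mu)} .\tag{B.5}
$$
At large $x$, the hypergeometric connection formulas give
$$
3^{-\mu/2}h_B=\frac{2\,[x-\log2+\psi(1)-\psi(\alpha)]}{\Gamma(\alpha)^2}+O(xe^{-2x})\qquad(\nu=0),
$$
$$
3^{-\mu/2}h_B=\frac{\Gamma(\nu)\,2^{-\nu}e^{\nu x}}{\Gamma(\alpha)^2}+A(\mu)e^{-\nu x}+O(e^{(\nu-2)x})\qquad(\nu=\sqrt{2/3}),
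$$
with $A$ entire. These expansions can be differentiated in $x$.

The horizon data are analytic in $\delta$, so the exact $h$ differs from $h_B$ by $O(\delta)$ at $x=1$. Variation of constants and (B.1) then give $h-h_B=O(x^2ye^{\nu x})$ for $1\le x\le x_m$, where $x_m=\sigma x_*/(2+\sigma)$. The same bound holds for the derivative.

**Wronskian.** We evaluate
$$
\tilde S=\sqrt3\,pN_0n\,\big[\dot h+(k-\dot n/n)h\big]
$$
at $x_m$. There $R\asymp\varepsilon^{\sigma/(2+\sigma)}$, and $\sigma/(2+\sigma)>0.43$. Any power of $x_*$ multiplying $R$ can therefore be absorbed into $O(\varepsilon^{0.42})$.

In the sea problem this gives (5.1), with $\mathcal N=2\sqrt3\,pN_0/\ell$ and $\mathcal L=\ell+x_m-\log2+\psi(1)$. By (B.2) and (B.3), $\mathcal L=\frac12\log(b/T^2)+O(1)$.

In the full problem, the combination $\dot h+\nu h$ removes the term $Ae^{-\nu x}$. We obtain (5.2), with $\mathcal N\asymp N_0(x_m)e^{\nu x_m}\asymp e^{\nu x_*}$.

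### B.3 Proof of (5.3)

At $\mu=\mu_\delta$, equation (4.2) reduces to $F=(1+y)(M-M(0))+\mu^2H$. By (2.5) and (B.1), $F\asymp y^2$ for $x\ge1$. For $x\le1$ we have $F=O(\delta^2\rho^2)$. We split the integral (4.3) into three regions.

- For $1\le x\le x_*$, we have $J\asymp e^{2x}$, $\chi_N\asymp e^{-x}e^{\nu(x_*-x)}$ and $\varphi\asymp e^{-(1+\nu)x}$. The integrand is $\asymp e^{-\nu x_*}e^{-2(\sigma-\nu)(x_*-x)}$. Since $\sigma>\nu$, this region contributes $\asymp e^{-\nu x_*}$.
- For $x\ge x_*$, the integrand starts at the same order and decays as $e^{(1-3\mu)(\rho-\rho_*)}$.
- For $x\le1$, the contribution is $O\big(\delta^2e^{\nu x_*}\int_0^1\rho^{3-2\mu}d\rho\big)=O(e^{(\nu-2\sigma)x_*})$, which is smaller.

Thus $\tilde S(\mu_\delta)\asymp e^{-\nu x_*}$. Dividing by $\mathcal N\asymp e^{\nu x_*}$ and using (B.2) gives (5.3).
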